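\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Periodic vortex dipoles: a short proof]
{A short proof of the existence of periodic vortex dipoles near closed geodesics}
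\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartsch and Pistoia proved that a nondegenerate closed geodesic of length one on a
closed oriented surface is the limit of a smooth family of $2\pi\eps$-periodic vortex
dipoles, and they determined the first correction to the limiting motion. We give an
elementary proof of their theorem, including all estimates and the formula for the
correction. Written for the midpoint and the rescaled separation of the vortices, the
equations of motion are smooth and even in $\eps$. The periodic solutions then come
from the implicit function theorem in $\R^3$, and the estimates come from parity.
Neither a curvature expansion of the Riemannian distance nor a Lyapunov--Schmidt
reduction is needed.
\end{abstract}

\keywords{point vortices, vortex dipoles, periodic solutions, closed geodesics,
Poincar\'e continuation}
\subjclass[2020]{Primary 76B47; Secondary 37J46, 53C22}

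\maketitle

\section{Introduction}\label{sec:intro}

In the point vortex model of Helmholtz \cite{Helmholtz} and Kirchhoff \cite{Kirchhoff},
two nearby vortices of opposite strengths push each other forward at a speed inversely
proportional to their distance; see \cite{Newton} for background. Such a dipole
travels along a straight line in the plane, and approximately along a geodesic on a
curved surface. This paper is concerned with dipoles that follow a closed geodesic and
are exactly periodic.

Throughout, $(\Si,g)$ is a smooth closed oriented surface with distance $d_g$, area
form $\Om$ and Gauss curvature $K$. Near the diagonal, the Green function of its
Laplace--Beltrami operator has the form
\begin{equation}\label{eq:Green}
  G_\Si(p_1,p_2)=-\frac1{4\pi}\log d_g^2(p_1,p_2)-H_\Si(p_1,p_2)
\end{equation}
with $H_\Si$ smooth and symmetric, and $R_\Si(p)=H_\Si(p,p)$ is the Robin function.
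Two vortices $p_1\ne p_2$ of strengths $1$ and $-1$ move according to
\begin{equation}\label{HS}
  \Om(\dot p_1,\cdot\,)=-d_{p_1}\cH,\qquad \Om(\dot p_2,\cdot\,)=d_{p_2}\cH,
\end{equation}
where $\cH(p_1,p_2)=2G_\Si(p_1,p_2)+R_\Si(p_1)+R_\Si(p_2)$. Signs and normalizations
are those of \cite{BP}.

Kimura \cite{Kimura} predicted that the motion becomes geodesic as the separation
tends to zero. Proofs were given by Boatto and Koiller \cite{BK,KB}, by Gustafsson
\cite{Gustafsson}, and by Drivas, Glukhovskiy and Khesin \cite{DGK}. Periodic dipoles
on a torus of revolution appear in the work of Sakajo and Shimizu \cite{SS}. For
periodic motions of nearby vortices with nonzero total strength in planar domains we
refer to Bartsch and Dai \cite{BD}, Bartsch and Gebhard \cite{BG}, and F\'ejoz and Wang
\cite{FW}.

Bartsch and Pistoia \cite{BP} recently showed that every nondegenerate closed geodesic
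is the limit of a family of periodic dipoles, for which they obtained precise
asymptotics. Their result is Theorem~\ref{thm:main} below, and their proof is the only
one we know of. It starts from a fourth order expansion of $d_g^2$ and the resulting
expansion of $\log d_g^2$, with bounds for two derivatives of the remainders. The
periodic problem is then projected onto the range of an $\eps$-dependent linear
operator, augmented by scalar unknowns, rescaled with three different powers of $\eps$,
and solved in a Sobolev space.

We prove the same theorem without these steps, by means of three observations. First,
in Fermi coordinates $(x,y)$ along the geodesic one has exactly
$d_g^2=(y_1-y_2)^2+B\,(x_1-x_2)^2$, where $B$ is smooth, symmetric, and equal to $1$
on the geodesic. Nothing else about the distance is needed. Second, if the vortices are
placed at $(x,y)\pm\eps(u,v)$ and time is rescaled, then \eqref{HS} becomes an
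autonomous system for $(x,y,u,v)$ that is smooth at $\eps=0$. Closing up an orbit is
therefore a regular problem for its initial value. Third, this system is even in
$\eps$. Hence the periodic solution differs from its limit by $\eps^2$ times a smooth
function, and this one fact contains all the estimates of the theorem.

Several ingredients are due to others. The idea of rescaling a neighborhood of the
diagonal, so that the dipole becomes an $O(\eps^2)$ perturbation of geodesic motion, is
that of Boatto and Koiller \cite{BK,KB}; see also \cite[Section~4]{DGK}. We close the
orbit by Poincar\'e's continuation method for systems with a first integral
\cite[Chapter~III]{Poincare}, \cite[\S21]{SM}. From \cite{BP} we take the formulation
in Fermi coordinates, the use of sums and differences, and the parity argument for the
regular part of $\cH$. Conservation of energy removes one scalar equation in
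\cite[Proposition~5.3]{BP}, as it does here. Moreover, the proof of
\cite[Lemma~5.5]{BP} shows that the rescaled projected system is smooth at $\eps=0$,
and notes that the implicit function theorem in Banach spaces can replace the
contraction argument. That variant still uses the projected system, and it identifies
the limit through the expansion of the distance. Our contribution is to regularize the
differential equation before making any ansatz and to use the parity of the whole
system, which makes both unnecessary. No result of \cite{BP} is used in the proof.

Section~\ref{sec:results} contains the statement and an outline of the argument.
Section~\ref{sec:prelim} sets up the equations in Fermi coordinates,
Section~\ref{sec:distance} proves the formula for $d_g^2$, and Section~\ref{sec:proof}
proves the theorem.

\section{Statement of results}\label{sec:results}

Let $\ga:\R\to\Si$ be a $1$-periodic unit speed parametrization of a closed geodesic
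$\Ga$, which may intersect itself. Let $\nu$ be the unit normal along $\ga$ with
$\Om(\dot\ga,\nu)=1$. For small $\de>0$ the Fermi map
\[
  \Phi:\cS=\R\times(-\de,\de)\to\Si,\qquad \Phi(x,y)=\exp_{\ga(x)}\big(y\nu(x)\big),
\]
is a local diffeomorphism, $1$-periodic in $x$. We write $\ka(x)=K(\ga(x))$ and
$\ka_\nu(x)=\pa_{\nu(x)}K(\ga(x))$. The geodesic is called \emph{nondegenerate} if the
Jacobi operator $\cJ_\Ga h=-h''-\ka h$ has trivial kernel on $1$-periodic functions.

For nearby points $z_1,z_2\in\cS$ the regular part of the Hamiltonian is
\[
  F(z_1,z_2)=H_\Si\big(\Phi(z_1),\Phi(z_1)\big)+H_\Si\big(\Phi(z_2),\Phi(z_2)\big)
             -2H_\Si\big(\Phi(z_1),\Phi(z_2)\big).
\]
It enters the theorem through the matrix
\[
  A(z)=D^2_{z_1z_1}F(z,z)=\begin{pmatrix}a(z)&b(z)\\ b(z)&c(z)\end{pmatrix}.
\]
Finally, $H^1_{2\pi}$ is the Sobolev space of $2\pi$-periodic functions.

\begin{Thm}[{Bartsch and Pistoia \cite[Theorem~2.1]{BP}}]\label{thm:main}
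Suppose that the closed geodesic $\Ga$ has length one and is nondegenerate. Then there
are constants $\eps_0,C>0$ and a smooth curve
\[
  (0,\eps_0)\ni\eps\mapsto\big(\phi_1^\eps,\phi_2^\eps,\psi_1^\eps,\psi_2^\eps,\be_\eps\big)
  \in\big(H^1_{2\pi}\big)^4\times\R
\]
for which the following statements hold.
\begin{itemize}
\item[(i)] The curves $z_i^\eps=(x_i^\eps,y_i^\eps):\R\to\cS$ given by
\begin{align*}
  x_1^\eps(t)&=\frac t{2\pi\eps}+\phi_1^\eps(t/\eps),&
  y_1^\eps(t)&=\eps\big(1+\eps\be_\eps+\psi_1^\eps(t/\eps)\big),\\
  x_2^\eps(t)&=\frac t{2\pi\eps}+\phi_2^\eps(t/\eps),&
  y_2^\eps(t)&=\eps\big(-1+\eps\be_\eps+\psi_2^\eps(t/\eps)\big)
\end{align*}
satisfy $z_i^\eps(t+2\pi\eps)=z_i^\eps(t)+(1,0)$, and
$\big(\Phi(z_1^\eps),\Phi(z_2^\eps)\big)$ is a $2\pi\eps$-periodic solution of
\eqref{HS}.
\item[(ii)] In the norm of $H^1_{2\pi}$,
\[
  \|\phi_i^\eps\|\le C\eps^2,\quad \|\psi_i^\eps\|\le C\eps,\quad
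  \|\phi_1^\eps-\phi_2^\eps\|\le C\eps^3,\quad \|\psi_1^\eps-\psi_2^\eps\|\le C\eps^2.
\]
\item[(iii)] Both $\phi_1^\eps+\phi_2^\eps$ and $\psi_1^\eps+\psi_2^\eps$ have mean
value zero.
\item[(iv)] As $\eps\to0$ one has $\be_\eps\to\be_0=\frac12\int_0^1Z_0(x)\dd x$, where
$Z_0$ is the unique $1$-periodic solution of
\begin{equation}\label{eq:Z}
  -Z_0''-\ka Z_0=\frac13\ka_\nu-4\pi\big(\pa_yc(\cdot,0)+2\pa_xb(\cdot,0)\big).
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}\label{rem:main}
a) The proof gives slightly more. The bounds in (ii) hold in every $C^k$ norm, and
\[
  \be_\eps=\be_0+O(\eps^2),\qquad
  y_1^\eps(t)+y_2^\eps(t)=\eps^2Z_0\Big(\frac t{2\pi\eps}\Big)+O(\eps^4)
  \quad\text{uniformly in $t$.}
\]

b) We only use the metric near $\Ga$ and the smoothness and symmetry of $H_\Si$. The
proof therefore also covers the extension in \cite[Remark~2.2\,d)]{BP} to arbitrary
functions of the form \eqref{eq:Green}, and to geodesics in the interior of surfaces
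that are noncompact or have a boundary.
\end{Rem}

\noindent\textit{Strategy of the proof of Theorem~\ref{thm:main}.}
We substitute $z_{1,2}=(x,y)\pm\eps(u,v)$ and $t=2\pi\eps s$. Lemma~\ref{lem:regular}
shows that the resulting system is smooth and even in $\eps$. For $\eps=0$ it has the
solution $(s,0,0,1)$, which represents $\Ga$. Lemma~\ref{lem:linear} gives the system
to first order in $y$, $u$, $v-1$ and $\eps^2$. The terms without $\eps^2$ contain the
Jacobi equation, and this allows us to continue the solution to $\eps\ne0$ in
Proposition~\ref{prop:periodic}. The terms with $\eps^2$ produce the right hand side of
\eqref{eq:Z}.

\section{Preliminaries}\label{sec:prelim}

In Fermi coordinates $\Phi^*g=\la^2dx^2+dy^2$ and $\Phi^*\Om=\la\,dx\wedge dy$, where
$\pa_y^2\la+(K\circ\Phi)\la=0$, $\la(x,0)=1$ and $\pa_y\la(x,0)=0$. Thus $\mu=1/\la$
satisfies
\begin{equation}\label{eq:mu}
  \mu=1,\qquad \pa_y\mu=0,\qquad \pa_y^2\mu=\ka,\qquad \pa_y^3\mu=\ka_\nu
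  \qquad\text{on $y=0$.}
\end{equation}
We write $z_i=(x_i,y_i)$, put $D(z_1,z_2)=d_g^2\big(\Phi(z_1),\Phi(z_2)\big)$, and work
in the convex set
\[
  \cN=\big\{(z_1,z_2):\ |x_1-x_2|<\rho,\ |y_1|<\rho,\ |y_2|<\rho\big\}.
\]
Here $0<\rho<\de$, and $3\rho$ is less than the injectivity radius of $\Si$. On $\cN$
we have $D<(3\rho)^2$, so $D$ and $F$ are smooth there. Both functions are
\emph{invariant}, by which we mean unchanged under the exchange
$z_1\leftrightarrow z_2$ and under the shift $(x_1,x_2)\mapsto(x_1+1,x_2+1)$. Where
$D>0$, the Hamiltonian is $\cH=-\frac1{2\pi}\log D+F$, and \eqref{HS} reads
\begin{equation}\label{HS-Fermi}
\left\{
\begin{aligned}
  \dot x_1&=-\mu(z_1)\,\pa_{y_1}\cH,&\qquad \dot y_1&=\mu(z_1)\,\pa_{x_1}\cH,\\
  \dot x_2&=\mu(z_2)\,\pa_{y_2}\cH,& \dot y_2&=-\mu(z_2)\,\pa_{x_2}\cH.
\end{aligned}
\right.
\end{equation}

The function $\eps\mapsto F(m+\eps w,m-\eps w)$ is even and vanishes at $0$. By
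Taylor's formula it equals $\eps^2\langle Q(m)w,w\rangle+\eps^4R(\eps,m,w)$, with a
smooth symmetric matrix $Q$ and a smooth function $R$. In particular
$F(z+d,z)=\frac14\langle Q(z)d,d\rangle+O(|d|^3)$, which shows that $Q=2A$. Hence
\begin{equation}\label{eq:F}
  F(m+\eps w,m-\eps w)=2\eps^2\langle A(m)w,w\rangle+\eps^4R(\eps,m,w).
\end{equation}

\begin{Rem}
The smoothness of $H_\Si$ is part of the setting of \cite{BP}, where it is quoted as a
known fact. For completeness we add a proof. Take an isothermal chart, in which
$g=e^{2f}|dq|^2$, and put $\eta=q_1-q_2\in\mathbb C$. The function
$G_\Si+\frac1{4\pi}\log|\eta|^2$ has a smooth distributional Laplacian in $q_1$ and in
$q_2$, so it is smooth by elliptic regularity in $\R^4$. It remains to see that
$d_g^2/|\eta|^2$ extends smoothly and positively to $\eta=0$. The Taylor series
$\sum c_{jk}(q_2)\eta^j\bar\eta^k$ of $d_g^2$ begins with $e^{2f(q_2)}|\eta|^2$, and
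$|\nabla d_g|=1$ gives $\pa_\eta d_g^2\cdot\pa_{\bar\eta}d_g^2=e^{2f(q_1)}d_g^2$. If
$j\ge3$ were minimal with $c_{j0}(q_2)\ne0$, the coefficient of $\eta^j$ in this
identity would give $jc_{j0}=c_{j0}$, which is impossible. So all $c_{j0}$ and
$c_{0j}=\overline{c_{j0}}$ vanish, and every Taylor polynomial is divisible by
$|\eta|^2$. A Taylor remainder of order $N$ divided by $|\eta|^2$ is of class
$C^{N-3}$, and $N$ is arbitrary.
\end{Rem}

\section{A formula for the squared distance}\label{sec:distance}

The first two facts in the proof of the next lemma are also the starting point of the
expansion in \cite[Section~4]{BP}. We do not need to go beyond them.

\begin{Lem}\label{lem:distance}
There is a smooth invariant function $B:\cN\to\R$ such that
\begin{equation}\label{eq:distance}
  D(z_1,z_2)=(y_1-y_2)^2+B(z_1,z_2)\,(x_1-x_2)^2,
\end{equation}
and $B=1$ wherever $y_1=y_2=0$.
\end{Lem}

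\begin{proof}
If $x_1=x_2$, the two points are joined by an arc of the unit speed geodesic
$y\mapsto\Phi(x_1,y)$. This arc is shorter than the injectivity radius, so
$D=(y_1-y_2)^2$. It is orthogonal to $\pa_x\Phi$, so $\pa_{x_1}D=0$ by the first
variation formula. Taylor's formula in $x_1$ now gives \eqref{eq:distance} with
\[
  B(z_1,z_2)=\int_0^1(1-\theta)\,
  (\pa_{x_1}^2D)\big(x_2+\theta(x_1-x_2),y_1,x_2,y_2\big)\dd\theta .
\]
If $y_1=y_2=0$, the points are joined by a minimizing arc of $\ga$, so
$D=(x_1-x_2)^2$. The remaining claims follow from \eqref{eq:distance} for
$x_1\ne x_2$, and by continuity for $x_1=x_2$.
\end{proof}

After decreasing $\rho$ we may assume that $B>0$ on $\cN$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The regularized system}
Let $|\eps|<\rho/4$, and let $\zeta=(x,y,u,v)$ vary in
$\cO=\R\times(-\rho/2,\rho/2)\times(-1,1)\times(0,2)$. With $m=(x,y)$ and $w=(u,v)$ we
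set
\begin{equation}\label{eq:subst}
  z_1=m+\eps w,\qquad z_2=m-\eps w,
\end{equation}
so that $(z_1,z_2)\in\cN$. We define three functions of $(\eps,\zeta)$:
\begin{gather*}
  E=\frac12\log\big(v^2+B(z_1,z_2)u^2\big)-\pi F(z_1,z_2),\\
  \si=\frac{\mu(z_1)+\mu(z_2)}2,\qquad
  \tau=\frac12\int_{-1}^1\nabla\mu(m+\theta\eps w)\cdot w\dd\theta .
\end{gather*}
They are smooth, also at $\eps=0$, and $1$-periodic in $x$. They are even in $\eps$,
because $\eps\mapsto-\eps$ exchanges $z_1$ and $z_2$. Since
$2\eps\tau=\mu(z_1)-\mu(z_2)$, we have $\mu(z_{1,2})=\si\pm\eps\tau$. Here and below the
upper sign belongs to the index $1$.

Let subscripts $x,y,u,v$ denote partial derivatives, and let a prime denote $d/ds$. We
consider the system
\begin{equation}\label{eq:regular}
\left\{
\begin{aligned}
  x'&=\si E_v+\eps^2\tau E_y,&\qquad u'&=\tau E_v+\si E_y,\\
  y'&=-\si E_u-\eps^2\tau E_x,& v'&=-\tau E_u-\si E_x.
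\end{aligned}
\right.
\end{equation}

\begin{Lem}\label{lem:regular}
The right hand side of \eqref{eq:regular} is smooth in $(\eps,\zeta)$, even in $\eps$
and $1$-periodic in $x$, and $E$ is a first integral. For $\eps>0$, the substitution
\eqref{eq:subst} with $t=2\pi\eps s$ turns solutions of \eqref{eq:regular} into
solutions of \eqref{HS-Fermi} along which $D>0$.
\end{Lem}

\begin{proof}
The first three properties are inherited from $E$, $\si$ and $\tau$. In
$E_xx'+E_yy'+E_uu'+E_vv'$ the eight terms cancel in pairs.

Let $\eps>0$. By Lemma~\ref{lem:distance} we have $D=4\eps^2(v^2+Bu^2)>0$, hence
$\cH=-\frac1\pi\big(E+\log(2\eps)\big)$. Moreover
\[
  \pa_{x_{1,2}}=\frac1{2\eps}(\eps\pa_x\pm\pa_u),\qquad
  \pa_{y_{1,2}}=\frac1{2\eps}(\eps\pa_y\pm\pa_v),\qquad
  \frac d{dt}=\frac1{2\pi\eps}\frac d{ds}.
\]
Therefore \eqref{HS-Fermi} becomes
\[
  x'\pm\eps u'=(\si\pm\eps\tau)(E_v\pm\eps E_y),\qquad
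  y'\pm\eps v'=-(\si\pm\eps\tau)(E_u\pm\eps E_x).
\]
Taking sums and differences shows that this is equivalent to \eqref{eq:regular}.
\end{proof}

\subsection{The first order terms}
We measure the deviation from $\eps=0$, $\zeta=(x,0,0,1)$ by
\[
  r=|y|+|u|+|v-1|+\eps^2 .
\]
In the next lemma $\ka$ and $\ka_\nu$ are evaluated at $x$, while $b$, $c$ and their
derivatives are evaluated at $(x,0)$.

\begin{Lem}\label{lem:linear}
As $r\to0$, uniformly in $x$, the system \eqref{eq:regular} has the form
\begin{equation}\label{eq:linear}
\left\{
\begin{aligned}
  x'&=1-(v-1)+\eps^2\big(\tfrac12\ka-4\pi c\big)+O(r^2),\\
  y'&=-u+4\pi\eps^2b+O(r^2),\\
  u'&=\ka y+\eps^2\big(\tfrac16\ka_\nu-2\pi c_y\big)+O(r^2),\\
  v'&=2\pi\eps^2c_x+O(r^2).
\end{aligned}
\right.
\end{equation}
\end{Lem}

\begin{proof}
We write $\equiv$ for equality up to $O(r^2)$. Terms with a factor $u^2$ or $\eps^4$ may
then be dropped, and in the coefficient of $\eps^2$ we may put $m=(x,0)$ and $w=(0,1)$.
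Taylor's formula in $\eps$ and \eqref{eq:mu} give
\begin{align*}
  \si&\equiv\mu(m)+\tfrac12\eps^2(w\cdot\nabla)^2\mu(m)\equiv1+\tfrac12\eps^2\ka,\\
  \tau&\equiv(w\cdot\nabla)\mu(m)+\tfrac16\eps^2(w\cdot\nabla)^3\mu(m)
       \equiv\ka y+\tfrac16\eps^2\ka_\nu .
\end{align*}
The function $B(z_1,z_2)$ is even in $\eps$ and equals $1$ for $\eps=y=0$, so
$B=1+O(r)$. In the gradient of $\frac12\log(v^2+Bu^2)$ with respect to $\zeta$, every
derivative of $B$ carries the factor $u^2$. Consequently
\[
  \nabla_\zeta\,\tfrac12\log(v^2+Bu^2)\equiv\frac{(0,\,0,\,Bu,\,v)}{v^2}
  \equiv\big(0,\,0,\,u,\,1-(v-1)\big).
\]
By \eqref{eq:F} we have $\nabla_\zeta F\equiv2\eps^2(c_x,\,c_y,\,2b,\,2c)$. Thus
\begin{align*}
  E_x&\equiv-2\pi\eps^2c_x,& E_u&\equiv u-4\pi\eps^2b,\\
  E_y&\equiv-2\pi\eps^2c_y,& E_v&\equiv1-(v-1)-4\pi\eps^2c .
\end{align*}
Inserting these expressions into \eqref{eq:regular} gives \eqref{eq:linear}.
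\end{proof}

\subsection{Closing the orbit}
By Lemma~\ref{lem:linear}, the curve $\zeta^0(s)=(s,0,0,1)$ solves \eqref{eq:regular}
for $\eps=0$. The remainders in \eqref{eq:linear} are smooth and vanish to second order
along this curve, so its variational equation is
\begin{equation}\label{eq:variational}
  \hat x'=-\hat v,\qquad \hat y'=-\hat u,\qquad \hat u'=\ka(s)\hat y,\qquad \hat v'=0 .
\end{equation}

\begin{Prop}\label{prop:periodic}
Let $\Ga$ be nondegenerate. Then $\zeta^0$ belongs to a family of solutions
$\zeta^\eps=(x^\eps,y^\eps,u^\eps,v^\eps):\R\to\cO$ of \eqref{eq:regular},
$|\eps|<\eps_0$, which is smooth in $(\eps,s)$, even in $\eps$, and satisfies
\begin{equation}\label{eq:closed}
  \zeta^\eps(s+1)=\zeta^\eps(s)+(1,0,0,0),\qquad
  \int_0^1\big(x^\eps(s)-s\big)\dd s=0 .
\end{equation}
\end{Prop}

\begin{proof}
For $\eps$ near $0$ and $\xi\in\R^3$ near $\xi_0=(0,0,1)$, the solution $(x,y,u,v)$ of
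\eqref{eq:regular} with initial value $(0,\xi)$ exists on $[0,1]$ and depends smoothly
on $(\eps,\xi)$. Define
\[
  P(\eps,\xi)=\big(x(1)-1,\ y(1)-y(0),\ u(1)-u(0)\big)\in\R^3 .
\]
Then $P(0,\xi_0)=0$, and
\[
  \pa_\xi P(0,\xi_0)\hat\xi
  =\big(\hat x(1),\ \hat y(1)-\hat y(0),\ \hat u(1)-\hat u(0)\big),
\]
where $(\hat x,\hat y,\hat u,\hat v)$ solves \eqref{eq:variational} with initial value
$(0,\hat\xi)$. Suppose that this vector vanishes. The constant $\hat v$ equals
$-\hat x(1)=0$. The function $\hat y$ solves $\hat y''+\ka\hat y=0$, and both $\hat y$
and $\hat y'=-\hat u$ take the same values at $0$ and $1$. So $\hat y$ is $1$-periodic,
and nondegeneracy gives $\hat y=\hat u=0$. Hence $\hat\xi=0$, and the matrix
$\pa_\xi P(0,\xi_0)$ is invertible.

The implicit function theorem provides a locally unique smooth curve $\xi(\eps)$ with
$\xi(0)=\xi_0$ and $P(\eps,\xi(\eps))=0$. Since $P$ is even in $\eps$, uniqueness
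implies $\xi(-\eps)=\xi(\eps)$.

We claim that the solution starting at $(0,\xi(\eps))$ also satisfies $v(1)=v(0)$. As
$E$ is conserved and $1$-periodic in $x$, the equation $P=0$ yields
\[
  E\big(\eps;0,y(0),u(0),v(1)\big)=E\big(\eps;0,y(0),u(0),v(0)\big).
\]
Both arguments tend to $(0;0,0,0,1)$ as $\eps\to0$. At that point $E_v=1$, so $E$ is
strictly increasing in $v$ on a ball around it. This proves the claim for small
$|\eps|$. The system is autonomous and $1$-periodic in $x$, so the solution extends to
$\R$ and satisfies the first condition in \eqref{eq:closed}.

Finally, let $s_0(\eps)$ be the mean value of the periodic function $x(s)-s$. It is
smooth and even in $\eps$, and $s_0(0)=0$. Replacing $s$ by $s-s_0(\eps)$ in the
solution gives the second condition in \eqref{eq:closed} and preserves the other
properties.
\end{proof}

\subsection{Conclusion of the proof}
The family $\zeta^\eps$ is smooth and even in $\eps$. Taylor's formula therefore gives
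\begin{equation}\label{eq:XYUV}
  \zeta^\eps(s)=(s,0,0,1)+\eps^2(X,Y,U,V)(\eps,s),
\end{equation}
where $X,Y,U,V$ are smooth on $(-\eps_0,\eps_0)\times\R$, even in $\eps$, and
$1$-periodic in $s$. After decreasing $\eps_0$, these functions and each of their
derivatives are bounded. For $\eps>0$ and $s=t/(2\pi\eps)$, Lemma~\ref{lem:regular}
shows that
\[
  x_{1,2}^\eps(t)=s+\eps^2X\pm\eps^3U,\qquad
  y_{1,2}^\eps(t)=\pm\eps+\eps^2Y\pm\eps^3V
\]
is a solution of \eqref{HS-Fermi} without collisions. It has the form stated in (i) if
we define
\[
  \be_\eps=\int_0^1Y(\eps,s)\dd s
\]
and
\[
  \phi_{1,2}^\eps(2\pi s)=\eps^2X\pm\eps^3U,\qquad
  \psi_{1,2}^\eps(2\pi s)=\eps(Y-\be_\eps)\pm\eps^2V .
\]
These functions are $2\pi$-periodic and depend smoothly on $\eps$ in every $C^k$ norm,
hence in $H^1_{2\pi}$. The four bounds in (ii) can be read off from the formulas.
Statement (iii) holds because $X$ has mean value zero by \eqref{eq:closed}, and
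$Y-\be_\eps$ has mean value zero by definition.

It remains to prove (iv). Put $Y_0=Y(0,\cdot)$ and $U_0=U(0,\cdot)$. By
\eqref{eq:XYUV} we have $r=O(\eps^2)$ along $\zeta^\eps$, and $x^\eps(s)\to s$. Dividing
the second and third equations of \eqref{eq:linear} by $\eps^2$ and letting
$\eps\to0$, we obtain
\[
  Y_0'=-U_0+4\pi b(\cdot,0),\qquad
  U_0'=\ka Y_0+\tfrac16\ka_\nu-2\pi c_y(\cdot,0).
\]
Eliminating $U_0$ gives
\[
  -Y_0''-\ka Y_0=\tfrac16\ka_\nu-2\pi\big(c_y(\cdot,0)+2b_x(\cdot,0)\big).
\]
Thus $Z_0=2Y_0$ is a $1$-periodic solution of \eqref{eq:Z}, and by nondegeneracy it is
the only one. Since $Y$ is even in $\eps$, we have $Y=\frac12Z_0+O(\eps^2)$, and so
\[
  \be_\eps=\frac12\int_0^1Z_0(x)\dd x+O(\eps^2).
\]
This proves Theorem~\ref{thm:main} and Remark~\ref{rem:main}\,a). \qed

\begin{thebibliography}{99}

\bibitem{BD} T. Bartsch, Q. Dai:
{\em Periodic solutions of the $N$-vortex Hamiltonian system in planar domains.}
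J. Differential Equations {\bf 260} (2016), 2275--2295.

\bibitem{BG} T. Bartsch, B. Gebhard:
{\em Global continua of periodic solutions of singular first-order Hamiltonian systems
of $N$-vortex type.}
Math. Ann. {\bf 369} (2017), 627--651.

\bibitem{BP} T. Bartsch, A. Pistoia:
{\em Periodic vortex dipoles near closed geodesics on Riemannian surfaces.}
Preprint (2026), arXiv:2611.12743.

\bibitem{BK} S. Boatto, J. Koiller:
{\em Vortices on closed surfaces.}
In: Geometry, Mechanics, and Dynamics, Fields Inst. Commun. {\bf 73}, Springer,
New York 2015, 185--237. Earlier version: arXiv:0802.4313.

\bibitem{DGK} T. D. Drivas, D. Glukhovskiy, B. Khesin:
{\em Singular vortex pairs follow magnetic geodesics.}
Int. Math. Res. Not. IMRN {\bf 2024}, no.~14, 10880--10894. arXiv:2401.08512.

\bibitem{FW} J. F\'ejoz, Q. Wang:
{\em On the dynamics of two vortices in a domain.}
Preprint (2026), arXiv:2611.37638.

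\bibitem{Gustafsson} B. Gustafsson:
{\em Vortex pairs and dipoles on closed surfaces.}
J. Nonlinear Sci. {\bf 32} (2022), Paper No.~62.

\bibitem{Helmholtz} H. Helmholtz:
{\em \"Uber Integrale der hydrodynamischen Gleichungen, welche den Wirbelbewegungen
entsprechen.}
J. Reine Angew. Math. {\bf 55} (1858), 25--55.

\bibitem{Kimura} Y. Kimura:
{\em Vortex motion on surfaces with constant curvature.}
Proc. R. Soc. Lond. A {\bf 455} (1999), 245--259.

\bibitem{Kirchhoff} G. Kirchhoff:
{\em Vorlesungen \"uber mathematische Physik.}
Teubner, Leipzig 1876.

\bibitem{KB} J. Koiller, S. Boatto:
{\em Vortex pairs on surfaces.}
AIP Conf. Proc. {\bf 1130} (2009), 77--88.

\bibitem{Newton} P. K. Newton:
{\em The $N$-Vortex Problem.}
Springer, New York 2001.

\bibitem{Poincare} H. Poincar\'e:
{\em Les m\'ethodes nouvelles de la m\'ecanique c\'eleste, Tome I.}
Gauthier-Villars, Paris 1892.

\bibitem{SS} T. Sakajo, Y. Shimizu:
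{\em Point vortex interactions on a toroidal surface.}
Proc. R. Soc. A {\bf 472} (2016), 20160271.

\bibitem{SM} C. L. Siegel, J. K. Moser:
{\em Lectures on Celestial Mechanics.}
Springer, Berlin 1971.

\end{thebibliography}
\end{document}
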